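# Adaptive Huber regression is sub-Gaussian in every norm, with a dimension-free Bahadur remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider linear regression with $p$ sub-Gaussian covariates and heavy-tailed, asymmetric, heteroscedastic errors of scale $v$. The existing theory at confidence $1-e^{-w}$ uses the Huber threshold $v\sqrt{n/(p+w)}$. It gives Euclidean error $v\sqrt{(p+w)/n}$ and Bahadur remainder $v(p+w)/n$. We show that this threshold is suboptimal for individual coefficients. With the threshold $v\sqrt{n/w}$, one estimator attains the Gaussian minimax deviation in every seminorm, up to a constant. It equals least squares applied to leverage-adjusted winsorized errors, up to a remainder whose bound is smaller by the factor $\sqrt{w(p+w)}/n$. For each contrast, the error is $O(v\sqrt{w/n})$ and the remainder is $O(vw/n)$, even when $p$ is proportional to $n$. We deduce Berry–Esseen and Cramér theorems in that regime.

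## 1. Previous results

Let $(Z_i,\varepsilon_i)$, $i\le n$, be independent, with
$$Y_i=\langle Z_i,\theta^*\rangle+\varepsilon_i,\qquad Z_i\in\mathbb R^p,\qquad \mathbb E[\varepsilon_i\mid Z_i]=0 .$$
One coordinate of $Z_i$ may be an intercept. Let $\psi_\tau(x)=\max(-\tau,\min(x,\tau))$, the derivative of the Huber loss $\ell_\tau$. Let $\hat\theta$ be a measurable minimizer of $\sum_i\ell_\tau(Y_i-\langle Z_i,\theta\rangle)$, and put $\Delta=\hat\theta-\theta^*$. We write $\|\cdot\|$ for the Euclidean and operator norms.

In this section the $Z_i$ are sub-Gaussian and isotropic, and the conditional error variance is at most $v^2$. Isotropy is a normalization, because $\hat\theta$ is linearly equivariant.

The main theorem of Zhou, Bose, Fan and Liu [1, Theorem 2.1] takes $\tau\asymp v\sqrt{n/(p+w)}$ and $n\gtrsim(p+w)^{3/2}$. It gives, with probability $1-Ce^{-w}$,
$$\|\Delta\|\lesssim v\sqrt{\frac{p+w}n},\qquad \Big\|\Delta-\frac1n\sum_i\psi_\tau(\varepsilon_i)Z_i\Big\|\lesssim v\,\frac{p+w}n .\tag{1}$$
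Sun, Zhou and Fan [2] and Chen and Zhou [3, Theorem 2.1] reduced the sample size requirement to $n\gtrsim p+w$. To my knowledge, this is the best previous form of the theorem. Normal approximations derived from (1) need $p=o(\sqrt n)$.

Related work goes in four directions.

- **Thresholds free of $p$.** These appear for fixed designs in [2], and for Catoni-type scores in Cai, Li and Xu [4]. The Euclidean bounds there have order at least $\sqrt{pw/n}$ and require $n\gtrsim p^2w$ and $n\gtrsim pw$, respectively.
- **Heavy-tailed designs.** Other estimators attain the optimal Euclidean rate under weaker design assumptions [5, 6].
- **General norms.** Mean estimators built for a prescribed norm are studied in [7, 8].
- **Proportional dimension.** Limit theorems for a fixed loss with $p\asymp n$ appear in [9, 10].

## 2. New results

### Setting

Fix $w\ge1$ and $v>0$. From now on,
$$\tau=v\sqrt{n/w}.$$

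**Assumption A.** There are $K\ge1$ and functions $\omega_i=\omega_i(Z_i)\ge1$ such that
$$\mathbb E\big[\min(\varepsilon_i^2,\tau|\varepsilon_i|)\mid Z_i\big]\le v^2\omega_i,\qquad \sup_{\|u\|=1}\mathbb E\big[\omega_i\,e^{\langle u,Z_i\rangle^2/K^2}\big]\le K .$$

For sub-Gaussian $Z_i$, this covers three cases.

- $\mathbb E[\varepsilon_i^2\mid Z_i]\le v^2$, which includes the setting of [3]. Take $\omega_i=1$.
- The conditional standard deviation satisfies $\mathbb E\sigma^q(Z_i)\le v^q$ for some $q>2$. Take $\omega_i=\max(1,\sigma^2(Z_i)/v^2)$ and use Hölder's inequality. Section 7 shows that the endpoint $q=2$, allowed in [1], is insufficient even for (1).
- $\mathbb E[|\varepsilon_i|^\alpha\mid Z_i]\le\nu^\alpha$ for some $1<\alpha<2$. Take $\omega_i=1$, $\tau=\nu(n/w)^{1/\alpha}$ and $v=\tau\sqrt{w/n}$.

Let $Z$ be the design matrix and $Z_J$ its submatrix with rows in $J$. Put $G_J=Z_J^\top Z_J$ and $G=Z^\top Z$. For $\kappa\in(0,1/4)$, define
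$$\Omega=\big\{\|G\|\le n/\kappa,\ \text{ and }\ G_J\succeq\kappa nI\text{ whenever }|J|\ge(1-2\kappa)n\big\}.$$
Constants $c,C$ depend only on $K$ and $\kappa$.

**Lemma 1.** Under Assumption A, $\mathbb P(\Omega^c)\le Ce^{-cn}$ for a suitable constant $\kappa$ in each of these cases.

(a) The $Z_i$ are isotropic and $n\ge C(K)p$.

(b) $p\le(1-\beta)n$ for a fixed $\beta>0$, and either $Z$ has i.i.d. centered, unit-variance entries or $Z_i=(1,X_i)$ with $X_i$ standard Gaussian. Here $\kappa$ also depends on $\beta$.

On $\Omega$, let $Z^+=G^{-1}Z^\top$, let $H=ZZ^+$, and let $h_i=H_{ii}$ be the leverages. Define
$$\tau_i=\frac{\tau}{1-h_i},\qquad \xi_i=\psi_{\tau_i}(\varepsilon_i),\qquad L=G^{-1}\sum_i\xi_iZ_i,\qquad R=\Delta-L .$$
Given the design, $L$ is a sum of independent bounded vectors.

For a seminorm $N$ on $\mathbb R^p$ and a standard Gaussian vector $\zeta$, put
$$\Gamma_s(N)=\mathbb EN(\zeta)+\sqrt s\,\sup_{\|x\|=1}N(x).$$

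### Main theorem

**Theorem 1.** Suppose Assumption A holds and $1\le w\le c_0n$, where $c_0=c_0(K,\kappa)>0$. There is an event $\mathcal E\subset\Omega$ with $\mathbb P(\Omega\setminus\mathcal E)\le e^{-w}$ and the following property. For every seminorm $N$ and every $s\ge w$, each of the bounds
$$N(\Delta)\le Cv\,\frac{\Gamma_s(N)}{\sqrt n},\qquad N(R)\le C\delta v\,\frac{\Gamma_s(N)}{\sqrt n},\qquad\text{where }\ \delta=\frac{\sqrt{w(p+w)}}n,$$
holds on $\mathcal E$ outside a set of probability $e^{-s}$.

The last exceptional set depends on $N$, but the estimator does not. For isotropic designs with $n\ge C(p+w)$, the comparison is as follows. Bounds are in units of $v$ and hold with probability $1-Ce^{-w}$.

| Quantity | From (1) | Theorem 1 |
|---|---|---|
| Euclidean error | $\sqrt{(p+w)/n}$ | $\sqrt{(p+w)/n}$ |
| Error of one unit contrast | $\sqrt{(p+w)/n}$ | $\sqrt{w/n}$ |
| Maximum coordinate error | $\sqrt{(p+w)/n}$ | $\sqrt{(w+\log p)/n}$ |
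| Euclidean remainder | $(p+w)/n$ | $\sqrt{w/n}\,(p+w)/n$ |
| Remainder of one unit contrast | $(p+w)/n$ | $(w/n)\sqrt{(p+w)/n}$ |

Our linear term differs from that in (1): it uses the sample Gram matrix and leverage-adjusted thresholds. This also helps at the old threshold. Replacing $w$ by $p+w$ in Theorem 1 gives Euclidean remainder $v((p+w)/n)^{3/2}$. The old expansion is recovered as well.

**Corollary 2.** Under Assumption A, for isotropic designs with $n\ge C(p+w)$, both bounds in (1) hold for $\tau=v\sqrt{n/w}$ with probability $1-Ce^{-w}$.

### Normal approximation

Fix a unit vector $u$. Put $\sigma_i^2=\mathbb E[\varepsilon_i^2\mid Z_i]$ and
$$a=ZG^{-1}u,\qquad \sigma_u^2=\sum_ia_i^2\sigma_i^2,\qquad T=\langle u,\Delta\rangle/\sigma_u,$$
with $T=0$ if $G$ is singular. Let $\bar\Phi=1-\Phi$ be the standard normal tail.

**Theorem 3.** Suppose Assumption A holds with $\omega_i=1$. Suppose also that $\mathbb E[|\varepsilon_i|^3\mid Z_i]\le v^3$, $\sigma_i^2\ge\kappa v^2$, $w\ge\log n$ and $\mathbb P(\Omega^c)\le e^{-w}$. If $0\le z\le\sqrt w$ and $(1+z)w\le c\sqrt n$, then
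$$\left|\frac{\mathbb P(T>z)}{\bar\Phi(z)}-1\right|\le C\,\frac{(1+z)w}{\sqrt n}.$$

Taking $w=\log n$, and using $\pm u$ and monotonicity, gives a Berry–Esseen bound $C\log n/\sqrt n$. Taking $w=n^{1/3}$ gives vanishing relative error for $z=o(n^{1/6})$. This is the range obtained in low dimension in [1, Theorem 2.3]. By Lemma 1, it now holds with $p$ proportional to $n$.

### Sharpness

**Theorem 4.**

(a) *The deviation bound is optimal in every seminorm.* Let the errors be $\mathcal N(0,v^2)$ and independent of $Z$. Every estimator $\tilde\theta$ satisfies
$$\sup_{\theta^*}\mathbb P\big(N(\tilde\theta-\theta^*)\ge cv\Gamma_w(N)/\sqrt n\big)\ge e^{-w}\,\mathbb P(\Omega).$$

(b) *The old threshold is suboptimal.* Let $Z_i=(1,X_i)$ with $X_i$ standard Gaussian, $w\ge C$ and $n\ge C(p+w)$. For some error law of variance $v^2$, the intercept error is at least $cv\sqrt{w/n}$ with probability at least $1/2$. In particular, for large $p$, the old threshold can have intercept error at least $cv\sqrt{p/n}$.

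(c) *The remainder rate is attained, and the leverage adjustment is needed.* Let $Z_i$ be standard Gaussian, $n\ge Cp$ and $4\log n\le w\le c\min(p,\sqrt n)$. For some error law of variance $v^2$, each of
$$\|R\|\ge cv\sqrt{w/n}\;\frac pn,\qquad \|\Delta-Z^+\psi_\tau(\varepsilon)\|\ge cv\,(p/n)^{3/2}$$
holds with probability at least $c$.

As in [1], the design is sub-Gaussian, the threshold uses an upper bound on the noise scale, and $T$ uses the true variances.

## 3. Preliminaries

By scaling, take $v=1$, so that $\tau^2=n/w$. Write $\psi=\psi_\tau$. We may assume $p\le n$, since otherwise $\Omega$ is empty. We take $c_0$ small enough whenever needed.

The proof shows that $R$ is generated by $O(w)$ observations. We bound the contribution of a fixed small set, then pass to the data-dependent set without a logarithmic loss. Leave-out arguments and proximal identities for robust regression come from [9]. The view of Huber regression as a sparse correction of least squares appears in [11].

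**Net bound.** Let $M$ be a $k\times m$ matrix with independent rows satisfying $\mathbb Ee^{\langle M_i,y\rangle^2/b^2}\le K$ for all unit $y$. Then
$$\mathbb P\big(\|M\|>Cb\sqrt{k+m+t}\big)\le e^{-t}.\tag{2}$$
Indeed, $\mathbb Ee^{\|My\|^2/b^2}\le K^k$. Apply Markov's inequality on a $1/2$-net of size $5^m$. Here $C$ depends only on $K$.

**Deleting rows.** If $S\subset J$ and $G_{J\setminus S}$ is invertible, then
$$Z_SG_J^{-1}=\big(I+Z_SG_{J\setminus S}^{-1}Z_S^\top\big)^{-1}Z_SG_{J\setminus S}^{-1}.$$
The first factor is a contraction. Hence, for every $y$,
$$\|Z_SG_J^{-1}y\|\le\|Z_SG_{J\setminus S}^{-1}y\|.\tag{3}$$

**Proof of Lemma 1.** The bound on $\|G\|$ follows from (2).

(a) For independent isotropic sub-Gaussian rows and $p+t\le n$, [12, Theorem 5.39] gives
$$\mathbb P\big(\|G/n-I\|>C(K)\sqrt{(p+t)/n}\big)\le2e^{-t}.\tag{4}$$
Thus $G\succeq nI/2$ outside probability $2e^{-cn}$. By (2) and a union bound, outside probability $e^{-cn}$ all sets with $|A|\le2\kappa n$ satisfy
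$$\|Z_A\|^2\le C(K)\big(p+\kappa n\log(1/\kappa)\big)\le n/4,$$
provided $\kappa$ is small. Subtracting gives $G_{A^c}\succeq nI/4$.

(b) Rudelson and Vershynin [13, Theorem 1.1] prove the following. An $m\times p$ matrix with $m\ge p$ and i.i.d. standardized sub-Gaussian entries has least singular value at most $\epsilon(\sqrt m-\sqrt{p-1})$ with probability at most $(C\epsilon)^{m-p+1}+e^{-cm}$.

So each $J$ with $|J|=m\ge(1-\beta/2)n$ has $G_J\succeq cnI$ outside probability $Ce^{-cn}$, with constants independent of $\kappa$. For small $\kappa$, take a union bound over $J$.

With a Gaussian design and an intercept, an orthogonal transformation of the rows turns $Z_J$ into $\begin{pmatrix}\sqrt m&\zeta^\top\\0&X'\end{pmatrix}$, with $\zeta$ and $X'$ standard Gaussian. Its least singular value is at least $c\sqrt n$ when $\|\zeta\|\le2\sqrt n$ and that of $X'$ is at least $c'\sqrt n$. The same union bound applies. ∎

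**The winsorized errors.** On $\Omega$ we have $G-Z_iZ_i^\top\succeq\kappa^2G$, so $1-h_i\ge\kappa^2$ and $\tau\le\tau_i\le\tau/\kappa^2$. Assumption A therefore gives
$$|\mathbb E[\xi_i\mid Z]|\le\omega_i/\tau,\qquad \mathbb E[\xi_i^2\mid Z]\le\kappa^{-2}\omega_i.\tag{5}$$

The variables $U_i=\psi(\varepsilon_i)^2/\tau^2$ lie in $[0,1]$ and have means at most $Kw/n$. Hence $\mathbb Ee^{\sum U_i}\le e^{2Kw}$. Define
$$\mathcal E_0=\Omega\cap\Big\{\sum_iU_i\le(2K+2)w\Big\},\qquad O=\{i:|\varepsilon_i|>\tau/2\}.$$
Then $\mathbb P(\Omega\setminus\mathcal E_0)\le e^{-2w}$. For a constant $C_1$, on $\mathcal E_0$ we have
$$|O|\le C_1w,\qquad \|\psi(\varepsilon)\|^2\le\|\xi\|^2\le C_1n.\tag{6}$$

## 4. Proof of Theorem 1

### 4.1 A fixed set of observations

Fix $A\subset[n]$ with $|A|\le\kappa n$, and put $J=A^c$. Let $\mathbb Q_A$ have density $\prod_{i\in A}\omega_i/\mathbb E\omega_i$ with respect to $\mathbb P$, and write $\mathbb E_A$ for its expectation. If all $\omega_i=1$, then $\mathbb Q_A=\mathbb P$.

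Under $\mathbb Q_A$, the observations remain independent, and the law of $\varepsilon$ given $Z$ is unchanged. Rows in $J$ keep their law. Rows in $A$ satisfy $\mathbb E_Ae^{\langle y,Z_i\rangle^2/K^2}\le K$ for unit $y$. Put
$$\Omega_A=\Omega\cap\{\|\xi_J\|^2\le C_1n\}\supset\mathcal E_0 .$$

In Lemmas 2 and 3, $u$ is a unit vector that may depend on $Z_A$. For $i\in J$, let $x_i=n\langle Z_i,G_J^{-1}u\rangle$. Put $c_1=\kappa^2/K^2$.

**Lemma 2.** For every $S\subset J$,
$$\mathbb E_A\Big[1_\Omega\prod_{i\in S}\omega_ie^{c_1x_i^2}\Big]\le(eK)^{|S|}.$$
Consequently, for every $q\ge0$,
$$\mathbb E_A\Big[1_\Omega\prod_{i\in J}\big(1+q\,\omega_ie^{c_1x_i^2}\big)\Big]\le e^{eKqn}.\tag{7}$$

*Proof.* Suppose $|S|\le\kappa n$, and let $y=nG_{J\setminus S}^{-1}u$. On $\Omega$, we have $\|y\|\le1/\kappa$, and (3) gives $\|x_S\|\le\|Z_Sy\|$. Bound $1_\Omega$ by the indicator of $\{G_{J\setminus S}\succeq\kappa nI\}$ and condition on the rows outside $S$. The expectation factorizes and is at most $K^{|S|}$ by Assumption A.

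Suppose $|S|>\kappa n$. On $\Omega$,
$$c_1\|x\|^2=c_1n^2u^\top G_J^{-1}u\le c_1n/\kappa\le|S|.$$
Since $\mathbb E\omega_i\le K$, the first claim follows. Expanding the product gives (7). ∎

**Lemma 3.** For every $s\ge w$,
$$\mathbb Q_A\Big(\Omega_A,\ |\langle u,G_J^{-1}Z_J^\top\xi_J\rangle|>C\sqrt{s/n}\Big)\le e^{-s}.$$

*Proof.* We use an exponential bound of the kind familiar from self-normalized sums. For real $x,y$,
$$e^{xy-y^2/c_1}\le(1+xy)e^{-y^2/c_1}+\tfrac12x^2y^2e^{|xy|-y^2/c_1}\le1+xy+Cy^2e^{c_1x^2}.$$
The second inequality uses $1-e^{-t}\le\sqrt t$ and $|xy|-y^2/c_1\le c_1x^2/4$.

Take $x=x_i$ and $y=\lambda\xi_i$, where $\lambda=\sqrt{s/n}\ge1/\tau$. By (5), on $\Omega$,
$$\mathbb E\big[e^{\lambda x_i\xi_i-\lambda^2\xi_i^2/c_1}\mid Z\big]\le1+C\lambda^2\omega_ie^{c_1x_i^2}.$$
The $\xi_i$ are independent given $Z$, so (7) yields
$$\mathbb E_A\Big[1_\Omega\exp\Big(\lambda\sum_{i\in J}x_i\xi_i-\lambda^2\|\xi_J\|^2/c_1\Big)\Big]\le e^{Cs}.$$
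On $\Omega_A$, we have $\lambda^2\|\xi_J\|^2\le C_1s$. Markov's inequality gives $\sum_Jx_i\xi_i\le C\sqrt{sn}$ on $\Omega_A$, outside probability $e^{-2s}$. Repeat with $-u$ and divide by $n$. ∎

Let $H^\circ=H-\operatorname{diag}(H)$. Both $H$ and its diagonal lie between $0$ and $I$, so $\|H^\circ\|\le1$.

**Lemma 4.** Let $t\ge\max(w,|A|)$. On $\Omega_A$, outside $\mathbb Q_A$-probability $e^{-t}$,
$$\|Z_A\|\le C\sqrt{p+t},\qquad \|H^\circ_{AA}\|\le C\frac{\sqrt{t(p+t)}}n,\qquad \|H_{AJ}\xi_J\|\le C\sqrt{\frac{t(p+t)}n}.\tag{8}$$
For each fixed unit vector $u$, the same holds for
$$\|Z_AG^{-1}u\|\le C\sqrt t/n.\tag{9}$$

*Proof.* We apply each estimate at level $Ct$. This absorbs union bounds over at most $5^{|A|}$ events. The first bound in (8) is (2).

For the second, we use the standard decoupling identity
$$H^\circ_{AA}=4\cdot2^{-|A|}\sum_{S\subset A}H_{S,A\setminus S},$$
where blocks are padded with zeros. By (3),
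$$\|H_{S,A\setminus S}\|\le\|Z_SG_{S^c}^{-1}Z_{A\setminus S}^\top\|.$$
Condition on $Z_{S^c}$, restricting to $G_{S^c}\succeq\kappa nI$. The matrix on the right has independent rows, and (2) applies with $b=K\|Z_{A\setminus S}\|/(\kappa n)$. Its norm is therefore at most $C\|Z_A\|\sqrt t/n$. Take a union bound over $S$.

For the third, let $\mathcal M$ be a $1/2$-net of the unit sphere of $\mathbb R^A$. By (3),
$$\|H_{AJ}\xi_J\|\le2\max_{y\in\mathcal M}\big|\langle Z_A^\top y,G_J^{-1}Z_J^\top\xi_J\rangle\big|.$$
Lemma 3 bounds this by $C\|Z_A\|\sqrt{t/n}$.

Finally, $\|Z_AG^{-1}u\|\le\|Z_AG_J^{-1}u\|$ by (3). Condition on $Z_J$ and apply (2) with one column to get (9). ∎

### 4.2 Passing to a random set

Put $\ell(m)=m\log(en/m)$ and $\ell(0)=0$. For $0\le m\le n$,
$$\binom nm\le e^{\ell(m)},\qquad m\le\ell(m)\le2\sqrt{mn}.$$

**Lemma 5.** For $|A|\le\kappa n$ and $t\ge\max(w,|A|)$, let $F(A,t)$ be events determined by $(Z,\varepsilon_{A^c})$ with $\mathbb Q_A(F(A,t))\le e^{-t}$. There is a constant $C_2$ such that, for $s\ge w$,
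$$\mathbb P\Big(\mathcal E_0,\ F\big(O\cup B,\,C_2(s+\ell(|B|))\big)\text{ occurs for some }B\text{ with }|O\cup B|\le\kappa n\Big)\le e^{-2s}.$$

*Proof.* Assumption A gives $\mathbb P(i\in O\mid Z)\le4w\omega_i/n$. Fix $A_0$ and $B$, and put $A=A_0\cup B$. Given $Z$, the event $F(A,t)$ is independent of $\varepsilon_{A_0}$. Since $\omega_i\ge1$,
$$\mathbb P(O=A_0,\,F(A,t))\le\Big(\frac{4w}n\Big)^{|A_0|}\mathbb E\Big[1_{F(A,t)}\prod_{i\in A}\omega_i\Big]\le\Big(\frac{4w}n\Big)^{|A_0|}K^{|A|}e^{-t}.$$
By (6), only $|A_0|\le C_1w$ matters. Also $\sum_{A_0}(4w/n)^{|A_0|}\le e^{4w}$. Summing over $A_0$ and $B$ bounds the probability by
$$e^{4w}K^{C_1w}e^{-C_2s}\sum_{m=0}^nK^me^{-(C_2-1)\ell(m)}.$$
This is at most $e^{-2s}$ for large $C_2$. ∎

Define $\mathcal E$ as the part of $\mathcal E_0$ on which (8) holds for $A=O\cup B$ and $t=C_2(w+\ell(|B|))$, for every $B$ with $|O\cup B|\le\kappa n$. Apply Lemma 5 with $F(A,t)=\Omega_A\cap\{(8)\text{ fails}\}$. This gives
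$$\mathbb P(\Omega\setminus\mathcal E)\le2e^{-2w}\le e^{-w}.$$

### 4.3 A deterministic argument on $\mathcal E$

Put $f=Z\Delta$. The first-order condition is $Z^\top\psi(\varepsilon-f)=0$.

**Step 1: $\|\Delta\|\le C$.** Assume $\Delta\neq0$. The first-order condition and (6) give
$$\sum_if_i\big(\psi(\varepsilon_i)-\psi(\varepsilon_i-f_i)\big)=\langle f,\psi(\varepsilon)\rangle\le Cn\|\Delta\|.$$
Every summand is nonnegative. For $i\notin O$, it is at least $|f_i|\min(|f_i|,\tau/2)$.

Since $\|f\|^2\le n\|\Delta\|^2/\kappa$, at most $\kappa n$ indices have $|f_i|>\|\Delta\|/\kappa$. Discard these and $O$. At least $(1-2\kappa)n$ indices remain, and each remaining summand is at least $f_i^2\min(1,\kappa\tau/(2\|\Delta\|))$. By the definition of $\Omega$,
$$\kappa n\|\Delta\|\min(\|\Delta\|,\kappa\tau/2)\le Cn\|\Delta\|.$$
As $\tau\ge c_0^{-1/2}$ is large, $\|\Delta\|\le C$.

**Step 2: an exact fixed-point equation.** Define
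$$\eta=f+\psi(\varepsilon-f),\qquad g=H^\circ\eta,\qquad r=\eta-\xi .$$
The first-order condition gives $Z^+\eta=\Delta$. Hence $f_i=h_i\eta_i+g_i$ and
$$R=Z^+r.\tag{10}$$
Step 1 and (6) give $\|g\|\le\|\eta\|\le C\sqrt n$.

We claim that $\eta_i$ is the projection of $\varepsilon_i$ onto the interval
$$\Big[\frac{g_i-\tau}{1-h_i},\ \frac{g_i+\tau}{1-h_i}\Big].\tag{11}$$
Indeed, $(1-h_i)\eta_i-g_i=\psi(\varepsilon_i-f_i)$, so $\eta_i$ lies in this interval. If $\varepsilon_i>\eta_i$, then $\psi(\varepsilon_i-f_i)=\tau$ and $\eta_i$ is the right endpoint. If $\varepsilon_i<\eta_i$, it is the left endpoint.

The variable $\xi_i$ is the same projection with $g_i$ replaced by $0$. Therefore
$$|r_i|\le|g_i|/(1-h_i)\le\kappa^{-2}|g_i|.\tag{12}$$
If $|\varepsilon_i|\le\tau/2$ and $|g_i|\le\tau/2$, both projections equal $\varepsilon_i$. So $r$ is supported on
$$A=O\cup B,\qquad B=\{i\notin O:|g_i|>\tau/2\}.$$

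**Step 3: contraction.** Let $m=|B|$ and $t=w+\ell(m)$. We have $m\le4\|g\|^2/\tau^2\le Cw$. Hence $|A|\le\kappa n$ and $t\le C\sqrt{wn}\le n$. By the definition of $\mathcal E$, (8) applies to $A$ and gives
$$\|H^\circ_{AA}\|\le C(w/n)^{1/4}\le\kappa^2/2.$$
Together with (6), it also gives
$$\|(H^\circ\xi)_A\|\le\|H^\circ_{AA}\|\,\|\xi\|+\|H_{AA^c}\xi_{A^c}\|\le C\sqrt{t(p+t)/n}.$$
Now $g_A=(H^\circ\xi)_A+H^\circ_{AA}r_A$. By (12), the last term has norm at most $\|g_A\|/2$. Thus
$$\|g_A\|\le2\|(H^\circ\xi)_A\|\le C\sqrt{t(p+t)/n}\le C\sqrt t .$$

**Step 4: $t\le Cw$.** The last display improves the bound on $m$ to $m\le4\|g_A\|^2/\tau^2\le Ctw/n$. Consequently
$$t\le w+2\sqrt{mn}\le w+C\sqrt{tw},$$
which forces $t\le Cw$. We have shown that, on $\mathcal E$,
$$\ell(m)\le Cw,\qquad \|Z_A\|\le C\sqrt{p+w},\qquad \|r\|+\|g_A\|+\|(H^\circ\xi)_A\|\le C\delta\sqrt n .\tag{13}$$

### 4.4 From directions to seminorms

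Fix a unit vector $u$ and $s\ge w$. Lemma 3, applied with the empty set, gives $|\langle u,L\rangle|\le C\sqrt{s/n}$ on $\mathcal E$, outside probability $e^{-2s}$.

Next apply Lemma 5 to the failure events of (9). On $\mathcal E$, outside probability $e^{-2s}$, the set $A$ of Step 2 satisfies
$$\|Z_AG^{-1}u\|\le C\sqrt{s+\ell(m)}/n\le C\sqrt s/n.$$
By (10) and (13),
$$|\langle u,R\rangle|\le\|Z_AG^{-1}u\|\,\|r\|\le C\delta\sqrt{s/n}.$$
Since $\delta\le1$, both $V=\sqrt n\,\Delta1_{\mathcal E}/C$ and $V=\sqrt n\,R1_{\mathcal E}/(C\delta)$ satisfy
$$\mathbb P\big(|\langle u,V\rangle|>\sqrt s\,\|u\|\big)\le e^{-s}\qquad(u\in\mathbb R^p,\ s\ge w).\tag{14}$$

We finish by generic chaining, started at the confidence level as in [15]. Write $N(x)=\sup_{u\in\mathcal U}\langle u,x\rangle$, where $\mathcal U$ is compact with radius $\sup_{\|x\|=1}N(x)$. Talagrand's majorizing measure theorem [14] provides sets $\mathcal U_k\subset\mathcal U$ with $|\mathcal U_k|\le2^{2^k}$ and
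$$\sup_{u\in\mathcal U}\sum_{k\ge0}2^{k/2}\operatorname{dist}(u,\mathcal U_k)\le C\,\mathbb EN(\zeta).$$

Let $k_0$ be the least integer with $2^{k_0}\ge s$. For each $k\ge k_0$, apply (14) at level $8\cdot2^k$ to all elements of $\mathcal U_k$ and of $\mathcal U_{k+1}-\mathcal U_k$. The total failure probability is at most
$$\sum_{k\ge k_0}2\cdot2^{3\cdot2^k}e^{-8\cdot2^k}\le e^{-s}.$$
Otherwise, telescoping each $u$ along its nearest points in $\mathcal U_{k_0},\mathcal U_{k_0+1},\dots$ gives $N(V)\le C\Gamma_s(N)$. This proves Theorem 1. ∎

**Proof of Corollary 2.** The first bound follows from Theorem 1 and Lemma 1(a). For the second, write
$$\Delta-n^{-1}Z^\top\psi(\varepsilon)=R+Z^+(\xi-\psi(\varepsilon))+(I-G/n)Z^+\psi(\varepsilon).$$
The vector $\xi-\psi(\varepsilon)$ is supported on $O$. By (13), its entries are at most $C\tau h_i\le C\tau(p+w)/n$ in absolute value. By (6) and (13), the middle term therefore has norm at most $C((p+w)/n)^{3/2}$.

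Theorem 1 gives the same bound for $\|R\|$. Hence $\|Z^+\psi(\varepsilon)\|\le C\sqrt{(p+w)/n}$, and (4) bounds the last term by $C(p+w)/n$. ∎

## 5. Proof of Theorem 3

We use the following result of Chen, Fang and Shao [16, Proposition 4.5]. Let $X_i$ be independent, centered and bounded, with $\sum\mathbb EX_i^2=1$. For $y\ge0$ and $\gamma=\sum\mathbb E|X_i|^3e^{y|X_i|}$,
$$\mathbb P\Big(\sum X_i\ge y\Big)\Big/\bar\Phi(y)=1+O(1)(1+y^3)\gamma e^{4y^3\gamma}.\tag{15}$$

**Reduction to a conditionally independent sum.** Put $\rho=w/\sqrt n$. On $\Omega$, we have $\|a\|^2=u^\top G^{-1}u\asymp1/n$. The third moment bound gives
$$|\mathbb E[\xi_i\mid Z]|\le\tau^{-2},\qquad |\operatorname{Var}(\xi_i\mid Z)-\sigma_i^2|\le2/\tau .$$
Define
$$b^2=\sum_ia_i^2\operatorname{Var}(\xi_i\mid Z),\qquad X_i=a_i(\xi_i-\mathbb E[\xi_i\mid Z])/b,\qquad W=\sum_iX_i .$$
Then $b\asymp n^{-1/2}$ and $\sigma_u/b=1+O(1/\tau)$. The conditional mean of $\langle u,L\rangle/b$ is $O(\sqrt n/\tau^2)=O(\rho)$. By Theorem 1, $|\langle u,R\rangle|/b\le C\rho$ outside probability $3e^{-w}$. Since $z/\tau\le\rho$,
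$$\mathbb P(\Omega,\,W\ge z+C\rho)-3e^{-w}\le\mathbb P(T>z)\le\mathbb P(\Omega,\,W\ge z-C\rho)+3e^{-w}.$$

Let $y=z\pm C\rho$. The hypotheses give $-1\le y\le2\sqrt w$ and $1+|y|^3\le C(1+z)w\le C\sqrt n$. They also give
$$\bar\Phi(y)/\bar\Phi(z)=1+O((1+z)\rho),\qquad e^{-w}/\bar\Phi(z)\le C(1+z)/\sqrt n .$$
It therefore suffices to prove
$$\mathbb P(\Omega,\,W\ge y)=\bar\Phi(y)\Big(1+O\big((1+|y|^3)/\sqrt n\big)\Big).\tag{16}$$

**Typical designs.** Put $x_i=na_i$ and $\phi_i=e^{c_1x_i^2/10}$. On $\Omega$, we have $|X_i|\le C|x_i|/\sqrt w$. Hence
$$\gamma_i:=\mathbb E\big[|X_i|^3e^{|yX_i|}\mid Z\big]\le Cn^{-3/2}|x_i|^3e^{C|x_i|}\le Cn^{-3/2}\phi_i .$$

Let $D=\Omega\cap\{\sum_i\phi_i\le2(eK+1)n\}$. Lemma 2 gives $\mathbb P(\Omega,\max_i\phi_i>\sqrt n)\le Cn^{-4}$. When $\max_i\phi_i\le\sqrt n$,
$$\prod_i(1+\phi_i/\sqrt n)\ge\exp\Big(\sum_i\phi_i/(2\sqrt n)\Big).$$
Markov's inequality and (7) with $q=n^{-1/2}$ now give
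$$\mathbb P(\Omega\setminus D)\le Cn^{-4}+e^{-\sqrt n}\le Cn^{-4}.$$

On $D$, we have $\sum_i\gamma_i\le C/\sqrt n$. Thus $\mathbb P(W\ge y\mid Z)$ equals the right side of (16), by (15) if $y\ge0$ and by the Berry–Esseen inequality if $y<0$. Also $\mathbb P(D)=1-O(1/n)$.

**The remaining designs.** If $y<0$, the bound on $\mathbb P(\Omega\setminus D)$ suffices. If $y\ge0$, Taylor's formula gives
$$\mathbb E[e^{yX_i}\mid Z]\le e^{y^2\mathbb E[X_i^2\mid Z]/2}(1+y^3\gamma_i).$$
Since $y^3\le C\sqrt n$, Chernoff's bound on $\Omega$ yields
$$\mathbb P(W\ge y\mid Z)\le e^{-y^2/2}\prod_i(1+C\phi_i/n).$$
We have $(1+C\phi_i/n)^2\le1+C'\phi_i^{10}/n$. By (7), the product has bounded second moment on $\Omega$. Cauchy–Schwarz gives
$$\mathbb P(\Omega\setminus D,\,W\ge y)\le Cn^{-2}e^{-y^2/2}\le C(1+y)n^{-2}\bar\Phi(y).$$
This proves (16). ∎

## 6. Proof of Theorem 4

**(a)** This is the standard Bayesian argument; compare [8]. Give $\theta^*$ the prior $\mathcal N(0,\kappa I/n)$. On $\Omega$, the posterior covariance is $(G+nI/\kappa)^{-1}\succeq\kappa I/(2n)$. By Anderson's inequality, the posterior probability of $N(\tilde\theta-\theta^*)\ge y\sqrt{\kappa/(2n)}$ is at least $\mathbb P(N(\zeta)\ge y)$.

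Let $\varrho=\sup_{\|x\|=1}N(x)$. The variable $N(\zeta)$ stochastically dominates $\varrho|\zeta_1|$, so $\mathbb P(N(\zeta)\ge c\varrho\sqrt w)\ge e^{-w}$. Its median is at least $c\varrho$ and, by Gaussian concentration, within $C\varrho$ of its mean. So the median is at least $c\,\mathbb EN(\zeta)$. Together these give $\mathbb P(N(\zeta)\ge c\Gamma_w(N))\ge e^{-w}$, which proves (a).

In (b) and (c), the errors are independent of $Z$, $\kappa$ is an absolute constant by Lemma 1(a), and $M=4/\kappa^2$.

**(b)** Let $\varepsilon_i=M\tau$ with probability $\pi=(1+M^2\tau^2)^{-1}$, and $\varepsilon_i=-1/(M\tau)$ otherwise. This law has mean $0$ and variance $1$. On $\Omega$,
$$\mathbb E[\xi_i\mid Z]=-\pi(M-1)\tau+\pi(\tau_i-\tau).$$
Because of the intercept, $Z^+\mathbf 1=e_1$. Because $\sum h_i^2\le\sum h_i=p$, the vector $(\tau_i-\tau)_i$ has norm at most $C\tau\sqrt p$. Therefore
$$\mathbb E[L_1\mid Z]\le-\pi\tau\big(M-1-C\sqrt{p/n}\big)\le-c/\tau,\qquad \operatorname{Var}(L_1\mid Z)\le C/n .$$
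By Chebyshev's inequality, $L_1\le-c/(2\tau)$ outside conditional probability $C/w$. By Theorem 1, $|R_1|\le C\delta/\tau$ outside probability $3e^{-w}$. Since $\delta\le(p+w)/n$ is small, (b) follows.

**(c)** Let $\varepsilon_i=\pm M\tau$, each with probability $\pi/2$, and $\varepsilon_i=0$ otherwise, where $\pi=(M\tau)^{-2}$.

On $\mathcal E$, (13) and $w\le c\sqrt n$ give $\|g_A\|<\tau/2$. Thus $A=O$, and (11) gives $r_i=g_i/(1-h_i)$ for $i\in O$. Put $d=(H^\circ\xi)_O=g_O-H^\circ_{OO}r_O$. On $\mathcal E$,
$$\|d\|\le2\|r\|,\qquad \|d\|^2\le Cwp/n .$$
On $\Omega$, independence and symmetry give
$$\mathbb E[\|d\|^2\mid Z]=\pi^2\sum_{i\ne j}H_{ij}^2\tau_j^2\ge\pi^2\tau^2\sum_ih_i(1-h_i)\ge cwp/n .$$
Also $\|d\|^2\le Cn^2$ on $\Omega$, and $\mathbb P(\Omega\setminus\mathcal E)\le n^{-4}$. Hence $\mathbb E[\|d\|^21_{\mathcal E}]\ge cwp/n$. By the matching upper bound on $\mathcal E$, with probability at least $c$ we have both $\mathcal E$ and $\|r\|\ge c\sqrt{wp/n}$.

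The set $O$ is independent of $Z$, and $|O|\le p/4$ on $\mathcal E$. A $p\times k$ standard Gaussian matrix has least singular value at least $\sqrt p-\sqrt k-t$ outside probability $2e^{-t^2/2}$ [12, Corollary 5.35]. So on $\mathcal E$, outside probability $2e^{-p/32}$, the least singular value of $Z_O^\top$ is at least $\sqrt p/4$. Then
$$\|Z^+y\|\ge c\sqrt p\,\|y\|/n\quad\text{for every }y\text{ supported on }O.\tag{17}$$
Taking $y=r$ proves the first claim.

The singular value bound also gives $h_i\ge\kappa\|Z_i\|^2/n\ge cp/n$ for $i\in O$. Moreover, $|O|\ge cw$ outside probability $e^{-cw}$. Hence $\|\xi-\psi(\varepsilon)\|\ge cp/\sqrt n$, and (17) gives
$$\|Z^+(\xi-\psi(\varepsilon))\|\ge c(p/n)^{3/2}.$$
By (10) and (13), $\|R\|\le C\sqrt{w/p}\,(p/n)^{3/2}$. Since $w/p$ is small, the second claim follows. ∎

## 7. The heteroscedasticity assumption

The statement in [1] allows errors $\sigma(X)\epsilon$, with $\epsilon$ standardized and independent of $X$. Its constants depend on $\sigma(\cdot)$ only through bounds on $\mathbb E\sigma^2(X)$ and on $\|\mathbb E\sigma^2(X)Z_1Z_1^\top\|$ after whitening. The following example shows that a further condition, such as Assumption A, is needed.

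Fix a large $\Lambda$, and put
$$w=\Lambda^2,\qquad k=\lceil\Lambda^{3/2}\rceil,\qquad \tau=\sqrt{n/(2+w)}.$$
This $\tau$ is the threshold of [1]. Let $Z_i=(1,X_i)$, where $X$ is symmetric, $|X|=\Lambda$ with probability $(2\Lambda\tau)^{-2}$, and $|X|=1$ otherwise. Let $\epsilon$ be a random sign, $\sigma(\pm\Lambda)=2\tau$ and $\sigma(\pm1)=1/n$.

As $n\to\infty$, the sub-Gaussian norm of $X$ is eventually bounded by an absolute constant. Also $\mathbb EX^2\to1$, $\mathbb E\sigma^2(X)\to\Lambda^{-2}$ and $\mathbb E\sigma^2(X)X^2\to1$.

The number of observations with $|X_i|=\Lambda$ tends to a Poisson variable with mean in $[1/4,1/2]$. Consider the event that there are exactly $k$ of them, all with $\epsilon_iX_i>0$. Its limiting probability is at least $e^{-1}(8k)^{-k}$, which exceeds any fixed multiple of $e^{-w}$ for large $\Lambda$.

On this event, suppose $\|\Delta\|\le a\sqrt{w/n}$. For large $n$, precisely those $k$ residuals are clipped. The slope equation then gives
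$$k\Lambda\tau\le1+2n\|\Delta\|.$$
This forces $a\ge\sqrt\Lambda/5$. So those second moments alone cannot control the constant in the first bound of (1).
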